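\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{exprob}{The existence problem}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\gr}{gr}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\lv}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
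\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\der}{\mathrm d}
\newcommand{\dth}{\mathrm d_\theta}

\title[Existence of canonical Cartan connections]{Existence of canonical Cartan connections and its applications to ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a filtered $G_0$-structure of finite type, with $G_0$ algebraic, satisfies Morimoto's condition for the existence of a canonical Cartan connection if and only if $G_0$ is reductive. For classical $G$-structures, for structures on contact manifolds, and whenever the symbol has a reductive automorphism group, reductivity of $G_0$ is necessary for the existence of any canonical Cartan connection, however it is constructed. A system of ODEs has a canonical Cartan connection if and only if all its equations have the same order. The point projective geometry of third-order ODEs has none, as Godli\'nski conjectured.
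\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the following question.

\begin{exprob}
Given a type of geometric structure whose flat model has a finite-dimensional symmetry algebra $\g$, decide whether every structure of this type can be equipped with a $\g$-valued Cartan connection in a way respected by local equivalences.
\end{exprob}

For such structures Cartan's equivalence method produces a coframe on an auxiliary manifold. A coframe is enough to test equivalence. To obtain associated bundles, holonomy or an invariant calculus one needs more: the coframe must be equivariant, that is, it must be a Cartan connection. The method does not guarantee this.

\begin{example}\label{ex}
The point symmetries of $y'''=0$ form the algebra $\g=\mathfrak{co}(2,1)\ltimes\R^3$. E.~Cartan \cite{Car} attached to every third-order ODE a $\g$-valued connection over the second jet space $\J^2$. M.~Godli\'nski \cite[\S3.3]{God} observed that an equation at most quadratic in $y''$ also defines a geometry on the first jet space $\J^1$, the point projective structure, whose flat model has the same symmetries. He found no connection for it, noted that no general theory applies, and conjectured that none exists.

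There is an algebraic difference between the two cases. The stabiliser of a point of $\J^2$ lies in a copy of $\mathfrak{co}(2,1)$, whereas the stabiliser of a point of $\J^1$ meets the nilpotent ideal $\R^3$. We shall see that isotropy elements in a nilpotent ideal are the source of the obstruction, here and in general.
\end{example}

\subsection{Canonical Cartan connections --- the present status}
N.~Tanaka \cite{Tan1} constructed a canonical coframe for every filtered $G_0$-structure of finite type. He obtained a Cartan connection when $\g$ is simple \cite{Tan2}; see \cite{CS} for the semisimple case. T.~Morimoto \cite[\S3.10]{Mor1} found a general sufficient condition, called condition (C): a certain space of coboundaries should have an invariant complement. A modern account is given by A.~\v Cap \cite{Cap}. The condition has been verified family by family, for instance for ODEs and systems of ODEs of equal order \cite{DKM,CDT}, for sub-Riemannian structures \cite{Mor2}, and for symplectified rank two distributions \cite{DDZ}.

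Less is known in the negative direction. N.~Day, B.~Doubrov and I.~Zelenko \cite{DDZ} showed that the Tanaka--Morimoto construction fails for certain prolongations of rank two distributions. The analogous question for curves in flag varieties is treated in \cite{DZ1}, and natural linear connections on $G$-structures are studied in \cite{MV}. Failure of condition (C) excludes only one method. It leaves open constructions that are nonlinear or that use derivatives of the curvature. To our knowledge, neither the class of models satisfying (C) nor the necessity of (C) had been determined.

\subsection{Results of the paper}
Precise definitions are given in section \ref{s.main}. Our main result is as follows.

\begin{theo}[Theorem \ref{th.main}]
Consider structures of finite type with symbol $\m$ and algebraic structural group $G_0$.
\begin{itemize}
\item[1.] Condition (C) holds if and only if $G_0$ is reductive. In that case a canonical Cartan connection exists.
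\item[2.] Suppose that the group of graded automorphisms of $\m$ is reductive. Then a canonical Cartan connection exists if and only if $G_0$ is reductive.
\end{itemize}
\end{theo}

Part 2 solves the existence problem for all classical $G$-structures of finite type with algebraic $G$, and for all such structures on contact manifolds. It puts no restriction on the order or the form of the construction.

For ODEs we prove two further results, neither of which is covered by part 2.

\begin{theo}[Theorems \ref{th.ode} and \ref{th.pp}]\leavevmode
\begin{itemize}
\item[1.] Systems of ODEs of orders $k_1,\dots,k_n\geq2$ have a canonical Cartan connection if and only if $k_1=\dots=k_n$.
\item[2.] The point projective structure of $y'''=3y''^2/(2y')$ has no Cartan connection of the type in example \ref{ex} that is invariant under its symmetries. Thus Godli\'nski's conjecture is true.
\end{itemize}
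\end{theo}

We do not settle every case. If the symbol has a non-reductive automorphism group, a non-reductive $G_0$ always violates (C). However, we exclude all other constructions only under the complement criterion of theorem \ref{th.main} and for systems of ODEs.

The existence proof combines two theorems of G.~D.~Mostow with the inner product method of \cite{Mor1,CDT}. Graded Levi decompositions of Tanaka prolongations appear earlier in \cite{MN}. The main new step is on the side of non-existence. Radial transport turns a canonical connection into an equivariant projection on polynomial deformations of the flat model, and a partial trace removes the polynomials. The classical Jacobson--Morozov argument then applies.

\subsection{Notation}
All objects are real and smooth. We write $\m=\g_{-\mu}\oplus\dots\oplus\g_{-1}$ for a graded nilpotent Lie algebra generated by $\g_{-1}$. The symbols $\Aut_0(\m)$, $\Der_0(\m)$ and $\End_0(\m)$ denote its automorphisms, derivations and linear endomorphisms that preserve degree.

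Let $G_0\subset\Aut_0(\m)$ be a Lie subgroup with Lie algebra $\g_0$. We call $G_0$ \emph{algebraic} if it is an open subgroup of a real algebraic group of linear maps. Such a group is \emph{reductive} if its unipotent radical is trivial, or equivalently if it acts completely reducibly.

The Tanaka prolongation is $\g=\m\oplus\g_0\oplus\g_1\oplus\cdots$, where $\g_\ell$, $\ell\ge1$, is defined inductively as the space of derivations $\m\to\g$ of degree $\ell$. We always assume \emph{finite type}: $\g_\ell=0$ for $\ell>\nu$. Put
\[
\p_+=\g_1\oplus\dots\oplus\g_\nu,\qquad \p=\g_0\oplus\p_+,\qquad P_+=\exp\p_+,\qquad P=G_0\ltimes P_+ .
\]
The group $P$ acts on $\g$ by automorphisms, and hence on
\[
C^q=\Lambda^q\m^*\otimes\g\cong\Lambda^q(\g/\p)^*\otimes\g .
\]
Let $\partial\colon C^q\to C^{q+1}$ be the Lie algebra differential of $\m$. Let $C^q_\ell$ be the part of degree $\ell$, and $C^q_+=\bigoplus_{\ell\geq1}C^q_\ell$. The definition of $\g$ gives two properties:
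\begin{itemize}
\item[(T)] if $A\in\p$ and $[A,\g_{-1}]=0$, then $A=0$;
\item[(H)] if $\psi\in C^1_\ell$, $\ell\geq1$, and $\partial\psi=0$, then $\psi\in\partial\g_\ell$.
\end{itemize}

\section{Cartan connections for structures of finite type}\label{s.main}

\noindent A \emph{structure of type $(\m,G_0)$} on a manifold $M$ consists of two pieces of data. The first is a filtration $T^{-1}\subset\dots\subset T^{-\mu}=TM$ with $[T^i,T^k]\subset T^{i+k}$. The second is a principal $G_0$-bundle of graded Lie algebra isomorphisms $\m\to\gr T_xM$. Local sections of this bundle are called \emph{frames}. For $\m=\g_{-1}$ this is a classical $G$-structure.

We describe Cartan geometries of type $(\g,P)$ by their gauges, that is, by the pull-backs of the connection under local sections. A \emph{gauge} is a $\g$-valued one-form $\alpha$ on an open subset of $M$ whose $\m$-component is a coframe. Gauges of one geometry are related by
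\[
\alpha^p=\Ad(p^{-1})\alpha+p^{-1}\der p,
\]
where $p$ is a $P$-valued function. A gauge is \emph{flat} if $\der\alpha+\frac12[\alpha,\alpha]=0$.

A gauge defines the filtration $T^i=\alpha^{-1}(\g_i\oplus\g_{i+1}\oplus\cdots)$ and linear isomorphisms $\m\to\gr T_xM$. A geometry \emph{induces} a structure if its gauges define the filtration and the frames of that structure. Each frame is then locally induced by a gauge, which is unique up to a $P_+$-valued $p$.

\begin{definition}\label{def.can}
A \emph{canonical Cartan connection} on a class of structures of type $(\m,G_0)$ is a rule that assigns to each structure in the class a Cartan geometry of type $(\g,P)$ inducing it, subject to the following conditions.
\begin{itemize}
\item[a)] Local isomorphisms of structures pull gauges back to gauges.
\item[b)] A structure induced by a flat geometry is assigned that geometry.
\item[c)] Suppose that the structures and their frames are induced by coframes depending smoothly on $e\in\R^d$. Then, near any point and any value of $e$, these frames are induced by gauges of the assigned geometries that depend smoothly on $e$.
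\end{itemize}
\end{definition}

Conditions a) and c) are the usual axioms of a natural operator \cite{KMS}. Condition b) says that the model receives its Maurer--Cartan form.

\begin{theorem}\label{th.main}
Let $(\m,G_0)$ be of finite type, with $G_0$ algebraic. The following conditions are equivalent.
\begin{itemize}
\item[i)] $G_0$ is reductive.
\item[ii)] $\partial C^1_+$ has a $P$-invariant complement in $C^2_+$. This is condition (C).
\item[iii)] For every $\ell\geq1$, $\partial C^1_\ell$ has a $G_0$-invariant complement in $C^2_\ell$.
\end{itemize}
They imply:
\begin{itemize}
\item[iv)] The class of all structures of type $(\m,G_0)$ has a canonical Cartan connection.
\end{itemize}
Conversely, iv) implies that $\g_0$ has a $G_0$-invariant complement in $\Der_0(\m)$, and this holds even when $G_0$ is not algebraic. If $\Aut_0(\m)$ is reductive and $G_0$ is algebraic, all four conditions are equivalent.
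\end{theorem}

For abelian, Heisenberg and free nilpotent $\m$ the group $\Aut_0(\m)$ is general linear or conformal symplectic, hence reductive. This gives the following.

\begin{corollary}
Classical $G$-structures of finite type, with $G$ algebraic, have a canonical Cartan connection if and only if $G$ is reductive. The same holds for structures on contact manifolds and on distributions with free nilpotent symbol.
\end{corollary}

\begin{example}
Consider a Lorentzian metric or conformal class in dimension at least three, together with a congruence of null curves. The structural group is the stabiliser of a null line. It is of finite type, being a subgroup of the conformal group, and the null rotations form its unipotent radical. Hence these structures have no canonical Cartan connection. The Levi-Civita connection does not qualify, since in general it does not preserve the congruence.
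\end{example}

\section{Proof of theorem \ref{th.main}}

\subsection{Reductive structural groups}
We show that i) implies ii) and iv). We use two theorems of Mostow about a real algebraic linear group.
\begin{itemize}
\item Every completely reducible subgroup is contained in a reductive algebraic subgroup complementary to the unipotent radical \cite{Mos2}.
\item Two nested reductive algebraic groups are both closed under transposition for a suitable positive definite inner product \cite{Mos1}.
\end{itemize}

\subsubsection*{1)} We first place $P$ inside a reductive group of automorphisms of $\g$. Let $\Delta\subset\Aut(\g)$ be the group of dilations, acting on $\g_i$ by $t^i$, $t\in\R^*$. The group generated by $G_0$ and $\Delta$ acts completely reducibly on $\g$. Hence
\[
\Aut(\g)=L\ltimes U,\qquad G_0,\Delta\subset L,
\]
with $L$ reductive and $U$ the unipotent radical. Both summands of $\Der(\g)=\lv\oplus\uu$ are $\Delta$-invariant, so they are graded.

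Every derivation $D$ of degree $\ell\geq1$ is inner. Indeed, by (H) we may subtract an element of $\ad\g_\ell$ so that $D$ vanishes on $\m$. If $D$ vanishes on $\g_{i-1}$, $i\geq0$, then $[DB,X]=D[B,X]=0$ for $B\in\g_i$ and $X\in\g_{-1}$. By (T), $D$ vanishes on $\g_i$. Hence $D=0$.

Next, $\uu\cap\ad\g_\ell=0$ for all $\ell\geq0$. For $\ell=0$ this holds because $G_0\subset L$. Let $\ell\geq1$, $A\in\g_\ell$ and $\ad A\in\uu$. As $\uu$ is an ideal, for $X\in\g_{-1}$ we have, by induction,
\[
\ad[A,X]\in\uu\cap\ad\g_{\ell-1}=0 .
\]
By (T) the map $\ad$ is injective on $\p$, so $[A,\g_{-1}]=0$, and then $A=0$.

It follows that $\uu$ has no part of positive degree. Thus $\ad\p_+\subset\lv$, and $P$ acts on $\g$ through $L$.

\subsubsection*{2)} Choose an inner product on $\g$ for which $L$ and $\Delta$ are closed under transposition. The generator of $\Delta$ is then symmetric or skew. It has a non-zero real eigenvalue, so it is symmetric, and the spaces $\g_i$ are mutually orthogonal.

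Let $\delta$ be the Lie algebra differential on $\Lambda^\bullet\g^*\otimes\g$, and let $\delta^*$ be its adjoint. The operator $\delta$ commutes with $L$, and $L$ is closed under transposition. Therefore $\delta^*$ commutes with $L$, and in particular with $P$.

Regard $C^q$ as the space of cochains that vanish when one argument lies in $\p$. Its orthogonal complement consists of the cochains that vanish on $\Lambda^q\m$. Since $\m$ is a subalgebra, $\delta$ preserves these complements and induces $\partial$ on the quotients. Hence $\delta^*$ maps $C^2$ to $C^1$, and there it is the adjoint of $\partial$. Consequently
\[
\N=C^2_+\cap\ker\delta^*
\]
is a graded $P$-invariant complement of $\partial C^1_+$. This proves ii).

\subsubsection*{3)} We now apply Morimoto's theorem \cite[\S3.10]{Mor1}; see also \cite[\S4]{Cap}. It states that, for such an $\N$, every structure of type $(\m,G_0)$ is induced by a Cartan geometry whose curvature function takes values in $\N$, and that this geometry is unique up to a unique isomorphism. Uniqueness gives a) and b).

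For c) we recall how the gauges are built. One starts with an $\m$-valued coframe $\alpha$ inducing the given frame. For $\ell=1,2,\dots$ one writes the degree $\ell$ part of the curvature of $\alpha$ as $\partial\psi$ plus an element of $\N$, with $\psi\in C^1_\ell$ given by a fixed linear map. Then one replaces $\alpha$ by $\alpha-\psi\circ\alpha$. There are finitely many steps, and each is smooth in parameters. This proves iv).

\smallskip
The implication ii)$\Rightarrow$iii) is immediate: take the degree preserving part of the projection of $C^2_+$ onto $\partial C^1_+$ along the given complement.

\subsection{Algebraic lemmas}

\begin{lemma}\label{l.trace}
Let $\aaa\supset\g_0$ and $W\neq0$ be finite-dimensional $G_0$-modules. If there is an equivariant projection $r\colon W\otimes\aaa\to W\otimes\g_0$, then there is an equivariant projection $\rho\colon\aaa\to\g_0$.
\end{lemma}

\begin{proof}
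Let $(w_i)$ and $(w^i)$ be dual bases of $W$ and $W^*$. Put
\[
\rho(A)=\frac1{\dim W}\sum_i(w^i\otimes\mathrm{id})\,r(w_i\otimes A).
\]
This map is equivariant because $\sum_i w^i\otimes w_i$ is invariant, and it is the identity on $\g_0$.
\end{proof}

\begin{lemma}\label{l.nil}
Let $G_0$ be algebraic, and let $N$ lie in the Lie algebra $\uu_0$ of its unipotent radical. Let $V\subset\m$ be an $N$-invariant graded subspace. Suppose that a linear map $\rho\colon\End_0(V)\to\g_0$ commutes with $\ad N$ and sends $N|_V$ to $N$. Then $N=0$.
\end{lemma}

\begin{proof}
On each graded component of $V$ the nilpotent map $N$ is zero or belongs to an $\mathfrak{sl}(2)$-triple. Hence $N|_V=[N,[N,S]]$ for some $S\in\End_0(V)$. Applying $\rho$ gives $N=[N,Y]$ with $Y=[N,\rho(S)]$. Since $\uu_0$ is an ideal, $Y\in\uu_0$, so $\ad Y$ is nilpotent. But $\ad Y(N)=-N$. Thus $N=0$.
\end{proof}

Taking $V=\m$, we obtain:
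\begin{equation}\label{e.red}
\begin{gathered}
\text{an algebraic $G_0$ is reductive if there is}\\
\text{an equivariant projection $\End_0(\m)\to\g_0$.}
\end{gathered}
\end{equation}

\subsection{Forms on the flat model}
Let $M_0=\exp\m$, with exponential coordinate $z\in\m$ and left-invariant Maurer--Cartan form $\theta$. The flat gauge $\theta$ induces the standard structure. The group $G_0$ acts on $M_0$ by automorphisms, and $h^*\theta=h\circ\theta$ for $h\in G_0$.

Give the coordinates on $\g_{-i}$ weight $i$, and let $\Pol_k$ be the space of polynomials of weight $k$. By means of $\theta$ we identify $\g$-valued $q$-forms with $C^q$-valued functions. \emph{From now on we fix an integer $j>\nu$}, where $\nu\geq0$, and we put
\[
\Omega^q=\bigoplus_\ell\Pol_{j-\ell}\otimes C^q_\ell,\qquad
\Omega^q_+=\bigoplus_{\ell\geq1}\Pol_{j-\ell}\otimes C^q_\ell .
\]
We call $j$ the total degree and $\ell$ the \emph{level}. The level zero part of $f\in\Omega^0$ is its $\g_0$-component $f_0\in\Pol_j\otimes\g_0$.

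The operator $\dth=\der+[\theta,\cdot\,]$ commutes with $G_0$ and satisfies $\dth^2=0$. For a homogeneous left-invariant frame $(X_a)$, with dual coframe $(\theta^a)$, we have
\[
\dth\varphi=\partial\varphi+\sum_a\theta^a\wedge X_a(\varphi).
\]
Both terms preserve the total degree. The first preserves the level and the second raises it.

\begin{lemma}\label{l.rad}
There is a $G_0$-equivariant linear map $\pi\colon\Omega^1\to\Pol_j\otimes\g_0$ with $\pi(\dth f)=f_0$ for all $f\in\Omega^0$. In particular, $\pi$ vanishes on $\dth\Omega^0_+$.
\end{lemma}

\begin{proof}
Let $R$ be the radial vector field of the vector space $\m$. The rays through the origin are one-parameter subgroups, so $\theta(R)=z$. Contraction with $R$ maps $\Omega^1$ to $\Omega^0$, and
\[
Bf:=\iota_R\,\dth f=R(f)+[z,f].
\]
Since $j>\nu$, elements of $\Omega^0$ have no constant term. Hence $f\mapsto R(f)$ is invertible on $\Omega^0$, and it preserves the level. The map $f\mapsto[z,f]$ lowers the level. So $B$ is invertible. Both $B$ and $\iota_R$ commute with $G_0$, and we put $\pi(\varphi)=(B^{-1}\iota_R\varphi)_0$.
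\end{proof}

\subsection{Necessity of reductivity for condition (C)}
We prove iii)$\Rightarrow$i). Let $\N_\ell$ be the given complements, and put $\mathbf N=\bigoplus_{\ell\geq1}\Pol_{j-\ell}\otimes\N_\ell$. We claim that $\dth$ induces an isomorphism of $G_0$-modules
\begin{equation}\label{e.iso}
\Omega^1_+/\dth\Omega^0_+\longrightarrow\Omega^2_+/\mathbf N .
\end{equation}

For surjectivity, let $\kappa\in\Omega^2_+$ have lowest level $\ell$. Write $\kappa_\ell=\partial\psi+\kappa'$ with $\kappa'\in\mathbf N$, both terms of level $\ell$. Then $\kappa-\dth\psi-\kappa'$ has only levels above $\ell$. We repeat this step; the process stops because levels do not exceed $j$.

For injectivity, let $\psi\in\Omega^1_+$ have lowest level $\ell$, and let $\dth\psi\in\mathbf N$. Then $\partial\psi_\ell$ takes values in $\N_\ell\cap\partial C^1_\ell=0$. By (H), $\psi_\ell=\partial f$ with $f\in\Omega^0_+$ of level $\ell$. The form $\psi-\dth f$ has the same differential as $\psi$ and only levels above $\ell$. Repeating this step gives $\psi\in\dth\Omega^0_+$. The claim is proved.

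Since $C^1_0=\End_0(\m)$, each $e\in\Pol_j\otimes\End_0(\m)$ defines a one-form $\bar e\in\Omega^1$ of level zero. By \eqref{e.iso} there is $\psi\in\Omega^1_+$, unique modulo $\dth\Omega^0_+$, such that the positive level part of $\dth(\psi-\bar e)$ lies in $\mathbf N$. Define
\[
r(e)=\pi(\psi-\bar e).
\]
By lemma \ref{l.rad} the map $r$ is well defined, linear and equivariant.

Suppose that $e\in\Pol_j\otimes\g_0$. Then $e$ is also an element of $\Omega^0$, and $\partial e=-\bar e$. Hence $\dth e=\psi-\bar e$ with $\psi\in\Omega^1_+$. This form is $\dth$-closed, so this $\psi$ is an admissible choice, and $r(e)=\pi(\dth e)=e$.

Thus $r$ is an equivariant projection of $\Pol_j\otimes\End_0(\m)$ onto $\Pol_j\otimes\g_0$. By lemma \ref{l.trace} and \eqref{e.red}, the group $G_0$ is reductive.

\subsection{Arbitrary canonical connections}
We now drop every assumption about how the connection is constructed. A dot denotes the derivative in $t$ at $t=0$.

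\begin{lemma}\label{l.gauge}
Let $\alpha_t$ and $\beta_t$ be smooth families of gauges near the origin of $M_0$, with $\alpha_0=\beta_0=\theta$. Suppose that for each $t$ there is a $P_+$-valued function $p_t$ with $\beta_t=\alpha_t^{p_t}$. Then $\dot\beta-\dot\alpha=\dth Z$ for a $\p_+$-valued function $Z$.
\end{lemma}

\begin{proof}
Write $p_t=\exp Z_1\cdots\exp Z_\nu$, where $Z_i$ takes values in $\g_i$. For $X\in\g_{-1}$ let $\xi$ be the vector field with $\alpha_t(\xi)\equiv X$ modulo $\p$. The $\g_0$-component of $\beta_t(\xi)-\alpha_t(\xi)$ is $[X,Z_1]$. By (T), $Z_1$ is smooth jointly in the point and $t$, and it vanishes for $t=0$.

Replace $\alpha_t$ by its transform under $\exp Z_1$. The $\g_1$-component of the same difference now gives the same conclusion for $Z_2$, and so on. Hence $p_t$ is smooth in $t$ and $p_0=1$. Differentiating $\beta_t=\alpha_t^{p_t}$ proves the lemma, with $Z=\dot p$.
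\end{proof}

\begin{proposition}\label{p.lin}
Let $K\subset G_0$ be a subgroup and $E$ a finite-dimensional $K$-module. Let $\theta_e$, $e\in E$, be a smooth family of $\m$-valued coframes on $M_0$. Suppose that each $\theta_e$ induces a frame of a structure $\sigma_e$ of type $(\m,G_0)$, and that
\begin{equation}\label{e.equi}
\theta_0=\theta,\qquad h^*\theta_{he}=h\circ\theta_e\quad\text{for } h\in K .
\end{equation}
Suppose that a class containing all $\sigma_e$ has a canonical Cartan connection.

Then there is a $K$-equivariant linear map $r\colon E\to\Pol_j\otimes\g_0$ with the following property. If $\beta_t$ is a smooth family of flat gauges with $\m$-components $\theta_{te}$, with $\beta_0=\theta$, and with $\dot\beta=\dth f$ for some $f\in\Omega^0$, then $r(e)=f_0$.
\end{proposition}

\begin{proof}
By c), the assigned geometries have gauges $\alpha_e$ that induce the given frames and are smooth near the origin and near $e=0$. By b), $\alpha_0$ is the transform of $\theta$ by a $P_+$-valued function. We transform all $\alpha_e$ by the inverse of that function, and so arrange $\alpha_0=\theta$.

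For a smooth one-form $\varphi$ near the origin, let $[\varphi]\in\Omega^1$ be the part of total degree $j$ in its Taylor series. Taking this part commutes with $\dth$ and with $G_0$. Define
\[
r(e)=\pi\Big[\frac{\der}{\der t}\Big|_{t=0}\alpha_{te}\Big].
\]
This is linear in $e$. Let $\beta_t$ be any smooth family of gauges of the geometries assigned to $\sigma_{te}$, inducing the same frames as $\theta_{te}$, with $\beta_0=\theta$. Lemmas \ref{l.gauge} and \ref{l.rad} give
\begin{equation}\label{e.indep}
r(e)=\pi[\dot\beta].
\end{equation}

By \eqref{e.equi}, each $h\in K$ is an isomorphism from $\sigma_{te}$ to $\sigma_{the}$. By a), formula \eqref{e.indep} therefore applies to $\beta_t=\Ad(h^{-1})h^*\alpha_{the}$. It gives $r(e)=h^{-1}r(he)$, which is equivariance. By b), formula \eqref{e.indep} also applies to the flat family in the statement. It gives $r(e)=\pi(\dth f)=f_0$.
\end{proof}

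We can now finish the proof of theorem \ref{th.main}. Assume iv), and take
\[
K=G_0,\qquad E=\Pol_j\otimes\Der_0(\m),\qquad \theta_e=\exp(-e(z))\circ\theta .
\]
The coframe $\theta_e$ induces the standard filtration. Its frame differs from the standard one by the automorphism $\exp e(z)$ of $\m$. So it defines a structure of type $(\m,G_0)$, and \eqref{e.equi} holds.

If $e\in\Pol_j\otimes\g_0$, the flat gauges $\beta_t=\theta^{\exp(te)}$ have $\m$-components $\theta_{te}$, and $\dot\beta=\dth e$. By proposition \ref{p.lin}, $r(e)=e$. Hence $r$ is an equivariant projection, and lemma \ref{l.trace} gives an equivariant projection $\Der_0(\m)\to\g_0$. We have not used that $G_0$ is algebraic.

Finally, if $\Aut_0(\m)$ is reductive, there is an $\Aut_0(\m)$-equivariant projection $\End_0(\m)\to\Der_0(\m)$. Composing the two projections and using \eqref{e.red}, we see that an algebraic $G_0$ is reductive. Theorem \ref{th.main} is proved.\qed

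\section{Geometry of systems of ODEs}

\noindent Fix $k_1,\dots,k_n\geq2$ and consider systems
\begin{equation}\label{e.sys}
y_a^{(k_a)}=F_a,\qquad a=1,\dots,n,
\end{equation}
where the $F_a$ are functions of $x$ and of $y_b^{(s)}$, $0\leq s<k_b$. The manifold with these coordinates carries the line field spanned by the total derivative $\mathcal D$, and the distribution
\[
\mathcal V=\big\langle\,\partial/\partial y_a^{(k_a-1)}\,:\,a=1,\dots,n\,\big\rangle .
\]
We consider the systems modulo diffeomorphisms that preserve both. For one equation of order at least three this is contact equivalence. For symmetries of systems of mixed order see \cite{DZ2}.

Modulo $\mathcal V$, the bracket with $\mathcal D$ sends $\partial/\partial y_a^{(s)}$ to $-\partial/\partial y_a^{(s-1)}$ for $s\geq1$, and to zero for $s=0$. So the distribution $\langle\mathcal D\rangle\oplus\mathcal V$ has the symbol $\m=\R X\ltimes V$ described as follows. The element $X$ has degree $-1$. The ideal $V$ is abelian, with basis $w_{a,i}$ of degree $-i$, where $1\leq i\leq k_a$. The brackets are
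\[
[X,w_{a,i}]=w_{a,i+1},\qquad w_{a,k_a+1}=0 .
\]
We write $Xv$ for $[X,v]$.

A system is thus a structure of type $(\m,G_0)$, where $G_0$ consists of the automorphisms that preserve $\R X$ and $V_{-1}$. Restriction to $\g_{-1}$ gives $G_0\cong\R^*\times Q$, where $Q\subset GL(V_{-1})$ is the stabiliser of the flag of subspaces $V_{-1}\cap\ker X^i$.

This pair is of finite type, by the following theorem of Tanaka (see \cite{Yat}). If $\g_{-1}$ is a direct sum of two abelian subspaces preserved by $\g_0$, and contains no non-zero central element of $\m$, then $\g$ is finite-dimensional.

\begin{theorem}\label{th.ode}
The systems \eqref{e.sys} have a canonical Cartan connection if and only if $k_1=\dots=k_n$. If the orders are not all equal, there is none even on the class of linear systems.
\end{theorem}

\begin{proof}
If the orders are equal, then $G_0\cong\R^*\times GL(n,\R)$ is reductive and theorem \ref{th.main} applies. This case is known \cite{DKM}.

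Suppose that $k_a<k_b$. Define $N$ by $Nw_{b,i}=w_{a,i}$ for $i\leq k_a$, and let it vanish on $X$ and on the other basis vectors. Then $N$ commutes with $X$ on $V$, so $N\in\g_0$. It maps each non-zero member of the flag into the preceding one. Hence it is a non-zero element of $\uu_0$.

Use the coordinates $(x,v)\mapsto\exp(xX)\exp v$ on $M_0$. In them $\theta=X\,\der x+\der v+Xv\,\der x$. For $e\in E=\End_0(V)$ put
\[
\theta_e=X\,\der x+\der v+(X+jx^{j-1}e)v\,\der x .
\]

We check that $\theta_e$ is a coframe of a linear system \eqref{e.sys}. The vector field $\theta_e^{-1}(X)$ corresponds to the equation
\[
v'=-(X+jx^{j-1}e)v .
\]
Its bracket with a constant field $w\in V$ is $Xw+jx^{j-1}ew$. Since $e$ preserves degree, $\theta_e$ induces a frame of a structure of type $(\m,G_0)$.

Let $v_{c,i}$ be the coordinates of $v$, and put $y_c=v_{c,k_c}$. By induction on $s<k_c$, the derivative $y_c^{(s)}$ equals $\pm v_{c,k_c-s}$ plus a combination of the $v_{d,i}$ with $i>k_c-s$, whose coefficients depend on $x$. So $x$ and these derivatives are coordinates. In them the equation is a linear system \eqref{e.sys}, and $\theta_e^{-1}(V_{-1})=\mathcal V$.

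The group $K=\exp(\R N)$ acts on $M_0$ by $(x,v)\mapsto(x,hv)$ and on $E$ by conjugation. Condition \eqref{e.equi} holds. Assume that a canonical connection exists, and let $r$ be the map of proposition \ref{p.lin}.

In a Lie group with Lie algebra $\g$, consider the maps
\[
(x,v)\longmapsto\exp(xX)\exp(tx^jN)\exp v .
\]
Because $[N,X]=0$, they pull the Maurer--Cartan form back to
\[
\beta_t=\theta_{tN}+tjx^{j-1}N\,\der x .
\]
These gauges are flat. Moreover $\dot\beta=\dth f$, where
\[
f=\Ad(\exp(-v))(x^jN)=x^j(N+Nv)\in\Omega^0 .
\]
Hence $r(N|_V)=x^jN$.

The point $(x,v)=(1,0)$ is fixed by $K$. Evaluating $r(e)$ at this point therefore gives a map $\rho\colon\End_0(V)\to\g_0$ that commutes with $\ad N$ and sends $N|_V$ to $N$. This contradicts lemma \ref{l.nil}.
\end{proof}

\section{Geometry of third-order ODEs on first jet space}

\noindent We return to example \ref{ex}. An equation $y'''=F(x,y,y',y'')$ with $F$ at most quadratic in $y''$ defines a point projective structure on $\J^1$, and point transformations act as isomorphisms of these structures \cite[\S3.3]{God}. This geometry is of higher order than those of section \ref{s.main}, so theorem \ref{th.main} does not apply. However, the mechanism of lemma \ref{l.nil} can be seen here in a single equation.

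In this section $\g$ is the algebra of point symmetries of $y'''=0$,
\[
\g=\langle\partial_y,\,x\partial_y,\,x^2\partial_y,\,y\partial_y,\,\partial_x,\,x\partial_x,\,x^2\partial_x+2xy\partial_y\rangle ,
\]
prolonged to $\J^1$. The stabiliser of the jet $x=y=y'=0$ is
\[
\h=\langle x^2\partial_y,\,y\partial_y,\,x\partial_x,\,x^2\partial_x+2xy\partial_y\rangle .
\]
The connection sought in \cite{God} is of type $(\g,H)$, where $H$ has Lie algebra $\h$. We call a connection \emph{invariant} under a vector field on the base if this field lifts to an infinitesimal automorphism of the connection.

\begin{theorem}\label{th.pp}
No Cartan connection of type $(\g,H)$ over a neighbourhood of the point $o=(0,0,1)\in\J^1$ is invariant under all point symmetries of
\begin{equation}\label{e.schw}
y'''=\frac{3y''^2}{2y'} .
\end{equation}
In particular, point projective structures have no canonical Cartan connection of this type.
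\end{theorem}

\begin{proof}
The solutions of \eqref{e.schw} are the non-constant fractional linear functions. So the equation has the symmetry algebra
\[
\kk=\langle\partial_x,\,x\partial_x,\,x^2\partial_x\rangle\oplus\langle\partial_y,\,y\partial_y,\,y^2\partial_y\rangle .
\]
The stabiliser of $o$ is $\kk_o=\langle x\partial_x+y\partial_y,\,x^2\partial_x,\,y^2\partial_y\rangle$. Direct calculation gives
\[
[\kk_o,\kk_o]=\langle x^2\partial_x,\,y^2\partial_y\rangle,\qquad
[\h,\h]=\langle x^2\partial_y,\,x^2\partial_x+2xy\partial_y\rangle .
\]

Suppose that $\omega$ is an invariant connection. The lifts of the symmetries are unique. Indeed, for a vertical infinitesimal automorphism $\xi$ the $\h$-valued function $f=\omega(\xi)$ satisfies $\der f=-[\omega,f]$. Its values therefore span an ideal of $\g$ contained in $\h$, and this ideal is zero because $\g$ acts transitively and effectively near the origin of $\J^1$. We may thus identify $\kk$ with the Lie algebra of its lifts.

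Fix a point $u$ of the bundle over $o$ and put $\lambda(\xi)=-\omega_u(\xi)$. The map $\lambda\colon\kk\to\g$ is injective, since an infinitesimal automorphism of a coframe that vanishes at a point vanishes near that point. It sends $\kk_o$ into $\h$.

For infinitesimal automorphisms $\xi$ and $\eta$ we have $\der\omega(\xi,\eta)=\omega([\xi,\eta])$. The curvature is horizontal, so
\begin{equation}\label{e.hom}
\lambda([\xi,\eta])=[\lambda(\xi),\lambda(\eta)]\qquad\text{for }\xi\in\kk_o,\ \eta\in\kk .
\end{equation}
Therefore $\lambda$ maps $[\kk_o,\kk_o]$ into $[\h,\h]$, and onto it, as both have dimension two. So there is an element $N=a\,x^2\partial_x+b\,y^2\partial_y$ with $\lambda(N)=x^2\partial_y$.

Put $S=\partial_x/(2a)+\partial_y/(2b)$, omitting a term if its denominator is zero. Then $N=[N,[N,S]]$, and \eqref{e.hom} gives
\[
x^2\partial_y=\big[x^2\partial_y,[x^2\partial_y,\lambda(S)]\big].
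\]
The right-hand side vanishes, because $x^2\partial_y$ belongs to the abelian ideal $\langle\partial_y,x\partial_y,x^2\partial_y\rangle$ of $\g$. This is a contradiction.
\end{proof}

\end{document}
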